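\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\NN}{\mathbf N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\h}{\mathbf h}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}

\begin{document}
\title[Singular integrals without smoothness]
{Singular integrals without smoothness in the rational Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $\mathbb R^N$ with a root system $R$, a multiplicity function $k\geq 0$, and homogeneous dimension $\mathbf N$. Suppose that the roots of positive multiplicity span $\mathbb R^N$. We prove that singular Dunkl convolutions then need no smoothness at all. If $|K(\mathbf x)|\leq C\|\mathbf x\|^{-\mathbf N}$, even only in the mean square over annuli, then the usual cancellation condition is necessary and sufficient for the maximal singular integral to be bounded on $L^p$, $1<p<\infty$, and of weak type $(1,1)$. This fails for every other pair $(R,k)$, including the classical case. For such pairs we require regularity only in the directions orthogonal to those roots. In the spanning case we also characterize the radial $L^p$ multipliers of the Dunkl transform, for $p$ in an explicit interval, by the size of their kernels.
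\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the boundedness of a singular Dunkl convolution operator is decided by the size and the cancellation of its kernel. Let $R$ be a normalized root system in $\RN$ with a multiplicity function $k\geq0$, associated measure $dw$, and homogeneous dimension $\NN$ (the notation is explained in Section~\ref{sec:prelim}). Put
$$Z=\{\x\in\RN:\langle\x,\alpha\rangle=0\ \text{ whenever } k(\alpha)>0\}.$$
The main case is $Z=\{0\}$, which occurs whenever $R$ spans $\RN$ and $k>0$. We consider a measurable, not necessarily radial, kernel $K$ and the conditions
\begin{equation}\label{S}\tag{S}
\sup_{r>0}\ r^{\NN}\int_{r<\|\x\|<2r}|K(\x)|^2\,dw(\x)<\infty,
\end{equation}
\begin{equation}\label{A}\tag{A}
\sup_{0<a<b<\infty}\Big|\int_{a<\|\x\|<b}K(\x)\,dw(\x)\Big|<\infty.
\end{equation}
The first one holds if $|K(\x)|\leq C\|\x\|^{-\NN}$. Fix a smooth radial function $\phi$ which equals $1$ on $B(0,1/2)$ and vanishes outside $B(0,1)$. With $*$ standing for the Dunkl convolution, let
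$$K^{\{a\}}(\x)=K(\x)(1-\phi(\x/a)),\qquad K^*f(\x)=\sup_{a>0}|f*K^{\{a\}}(\x)|.$$
We prove that if $Z=\{0\}$ and $K$ satisfies \eqref{S}, then the inequalities
$$\|K^*f\|_{L^p(dw)}\leq C_p\|f\|_{L^p(dw)},\quad 1<p<\infty,$$
$$w(\{\x:K^*f(\x)>\lambda\})\leq C\lambda^{-1}\|f\|_{L^1(dw)}$$
hold if and only if \eqref{A} does (Theorem~\ref{thm:main}). For instance, they hold for \emph{every odd measurable} $K$ with $|K(\x)|\leq\|\x\|^{-\NN}$. If moreover
\begin{equation}\label{L}\tag{L}
\lim_{a\to0}\int_{a<\|\x\|<1}K(\x)\,dw(\x)\quad\text{exists},
\end{equation}
then $f*K^{\{a\}}$ converges almost everywhere as $a\to0$. When $Z\neq\{0\}$, conditions \eqref{S} and \eqref{A} do not even give $L^2$ bounds (Remark~\ref{rem:sharp}). The theorem remains true in that case if, for some $0<\varepsilon\leq1$,
\begin{equation}\label{D}\tag{$\mathrm D_Z$}
r^{\NN}\int_{r<\|\x\|<2r}|K(\x+\h)-K(\x)|^2\,dw(\x)\leq C\Big(\frac{\|\h\|}{r}\Big)^{2\varepsilon}
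\quad\text{for }\h\in Z,\ \|\h\|\leq \frac r2.
\end{equation}

Our second result concerns radial kernels, on which we impose no a priori size condition. Let
$$\kappa=\min_{\x\neq0}\ \frac12\sum_{\alpha\in R,\ \langle\x,\alpha\rangle\neq0}k(\alpha).$$
This number is positive exactly when $Z=\{0\}$. For the system $A_N$ in $\RN$ it equals $Nk$. Write $\F$ for the Dunkl transform, $\mathcal T_mf=\F^{-1}(m\F f)$, and $\varphi(\xi)=\phi(\xi/2)-\phi(\xi)$. We show that for all bounded radial $m$,
$$\|\mathcal T_m\|_{L^p(dw)\to L^p(dw)}\sim\sup_{\ell\in\mathbb Z}\big\|\F^{-1}\big(\varphi\,m(2^\ell\,\cdot)\big)\big\|_{L^p(dw)}
\quad\text{if }\ 1<p<2-\frac1{\kappa+1},$$
and we characterize weak type $(p,p)$ in the same way (Theorem~\ref{thm:radial}).

The starting point is the work of Dziuba\'nski and Hejna \cite{DH}. They proved the above bounds for $K^*$ assuming \eqref{A}, \eqref{L}, and $|\partial^\beta K(\x)|\leq C\|\x\|^{-\NN-|\beta|}$ for $|\beta|\leq s$, with an even $s>\NN/2$. Theorem~\ref{thm:main} shows that $s=1$ is always enough, and that $s=0$ is enough precisely when $Z=\{0\}$. The later Calder\'on--Zygmund theory in \cite{Tan,DH-rem} also rests on smooth kernels. H\"ormander's multiplier theorem was obtained with more than $\NN$ derivatives in \cite{DH-mult}, and with more than $\NN/2$ derivatives by Bui \cite{Bui} (in $L^\infty$) and by Chang, Li, Wen, and Wu \cite{CLWW} (in $L^2$). Condition \eqref{S} corresponds to exactly $\NN/2$ derivatives (Theorem~\ref{thm:mult}).

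For $k\equiv0$, the results on rough kernels use some additional structure, such as homogeneity. See \cite{CZ,DR} for $L^p$ bounds, \cite{Christ,CR,Seeger} for weak type $(1,1)$, and \cite{LX} and the references there for maximal truncations. For homogeneous kernels that theory reaches the class $L\log L$. We do not decide whether the exponent $2$ in \eqref{S} can be lowered. The criterion for radial multipliers is due to Garrig\'os and Seeger \cite{GS}, who proved it for the action on \emph{radial} functions in the optimal range $1<p<2\NN/(\NN+1)$. Heo, Nazarov, and Seeger \cite{HNS} proved it for all functions when $k\equiv0$, $N\geq4$, and $1<p<2(N-1)/(N+1)$. Our result holds in every dimension. Its range agrees with that of \cite{GS} for $N=1$, and we do not claim that it is optimal for $N\geq2$.

The difficulty is that for a rough $K$ the integral kernel of the convolution need not satisfy H\"ormander's condition, since translation by the origin is the identity. We show, however, that translation by $\y$ is \emph{smoothing} on functions supported in a ball $B(0,t)$, as soon as the distance from $\y$ to the reflecting hyperplanes exceeds $2t$. This part of the operator is therefore of Calder\'on--Zygmund type. The remaining part lives on balls which come close to the hyperplanes. Such balls are so sparse that this part is bounded without any cancellation. No $L^p$ bounds for translations of general functions are used. The proof for radial multipliers combines a smoothing estimate for spherical means with a similar splitting.

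\section{Preliminaries and notation}\label{sec:prelim}

The facts quoted without a reference can be found in \cite{Dunkl,deJeu,Roesler-notes}. Roots have length $\sqrt2$, so that the reflections are $\sigma_\alpha(\x)=\x-\langle\x,\alpha\rangle\alpha$. They generate a finite group $G$, under which $k$ is invariant. Deleting the roots of multiplicity zero changes neither the measure nor the convolution. Hence \emph{we assume that $k>0$ on $R$}, and allow $R=\emptyset$. We fix a positive subsystem $R_+$ and set
$$dw(\x)=w(\x)\,d\x,\qquad w(\x)=\prod_{\alpha\in R}|\langle\x,\alpha\rangle|^{k(\alpha)},\qquad \NN=N+\sum_{\alpha\in R}k(\alpha).$$
We abbreviate $\|f\|_p=\|f\|_{L^p(dw)}$, $g_t(\x)=t^{-\NN}g(\x/t)$, and $v(\x)=w(B(\x,1))$, where balls are closed and Euclidean. One has
\begin{equation}\label{eq:vol}
w(B(\x,r))\sim r^N\prod_{\alpha\in R}(|\langle\x,\alpha\rangle|+r)^{k(\alpha)}.
\end{equation}
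Let $\x_Z$ be the orthogonal projection of $\x$ onto $Z$, and let $k_0=\min_Rk$ (with $k_0=1$ if $R=\emptyset$). Then \eqref{eq:vol} gives
\begin{equation}\label{eq:growth}
v(\x)\geq c(1+\|\x-\x_Z\|)^{2k_0}.
\end{equation}
By compactness of the sphere, there is $c>0$ such that for each $\y$ the roots with $|\langle\y,\alpha\rangle|\geq c\|\y\|$ have total multiplicity at least $2\kappa$. Hence, for $r\geq1$,
\begin{equation}\label{eq:kappa}
\frac{w(B(\y,r))}{r^{\NN}v(\y)}\leq C\prod_{\alpha\in R}\big(1+\min(r,|\langle\y,\alpha\rangle|)\big)^{-k(\alpha)}\leq C\big(1+\min(r,\|\y\|)\big)^{-2\kappa}.
\end{equation}

Put $d(\x,\y)=\min_{\sigma\in G}\|\x-\sigma(\y)\|$. Let $\rho(\x)$ be the distance from $\x$ to the union of the \emph{walls} $\alpha^\perp$, $\alpha\in R$, with $\rho\equiv\infty$ if $R=\emptyset$. Note that $\rho(\x)\leq\rho(\y)+d(\x,\y)$. We use the averages and the maximal function
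$$\mathcal A_tf(\x)=\frac1{w(B(\x,t))}\int_{d(\x,\y)\leq t}|f(\y)|\,dw(\y),\qquad \M f=\sup_{t>0}\mathcal A_tf.$$
Since $dw$ is doubling and $G$-invariant, $\M$ is of weak type $(1,1)$ and bounded on $L^p(dw)$ for $p>1$.

The Dunkl operators are
\begin{equation}\label{eq:T}
T_\eta f(\x)=\partial_\eta f(\x)+\sum_{\alpha\in R_+}k(\alpha)\langle\alpha,\eta\rangle\frac{f(\x)-f(\sigma_\alpha(\x))}{\langle\alpha,\x\rangle}.
\end{equation}
We write $T_j$ for those in the coordinate directions, and $\Delta=\sum_jT_j^2$. The Dunkl kernel $E$ is the entire function determined by $T_\eta E(\cdot,\z)=\langle\eta,\z\rangle E(\cdot,\z)$ and $E(0,\z)=1$. It is symmetric, $E(\sigma(\x),\sigma(\z))=E(\x,\z)$ for $\sigma\in G$, and $E(\lambda\x,\z)=E(\x,\lambda\z)$ for $\lambda\in\mathbb C$. By \cite{Roesler99}, $E(\x,\z)=\int e^{\langle\eta,\z\rangle}d\mu_\x(\eta)$, where $\mu_\x$ is a probability measure on the convex hull of the orbit of $\x$. Consequently, for $\x,\xi\in\RN$ and $\h\in Z$,
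\begin{equation}\label{eq:E}
|E(i\xi,\x)|\leq1,\quad |E(i\xi,\x)-1|\leq\|\xi\|\|\x\|,\quad E(i\xi,\x+\h)=e^{i\langle\xi,\h\rangle}E(i\xi,\x).
\end{equation}

The Dunkl transform $\F f(\xi)=c_k^{-1}\int E(-i\xi,\x)f(\x)\,dw(\x)$, where $c_k=\int e^{-\|\x\|^2/2}dw$, is unitary on $L^2(dw)$ and preserves the Schwartz class. For $f,g\in L^2(dw)$, the translation and the convolution are given by $\F(\tau_\y g)=E(i\y,\cdot)\F g$ and
$$f*g(\x)=c_k\F^{-1}(\F f\,\F g)(\x)=\int g(\x,\y)f(\y)\,dw(\y),$$
where $g(\x,\y)=\tau_\x g(-\y)=\tau_{-\y}g(\x)$. We have $g_t(\x,\y)=t^{-\NN}g(\x/t,\y/t)$, and $g(\y,\x)=\check g(\x,\y)$ with $\check g(\x)=g(-\x)$. By \cite[Theorem 1.7]{DH-mult}, if $g\in L^2(dw)$ vanishes outside $B(0,r)$, then
\begin{equation}\label{eq:supp}
g(\x,\y)=0\quad\text{for } d(\x,\y)>r.
\end{equation}

The operator $e^{t\Delta}$ is the convolution with $h_t(\x)=c_k^{-1}(2t)^{-\NN/2}e^{-\|\x\|^2/4t}$. According to \cite[Theorem 4.1]{ADH},
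\begin{equation}\label{eq:heat}
0<h_t(\x,\y)\leq Cw(B(\x,\sqrt t))^{-1}e^{-cd(\x,\y)^2/t}.
\end{equation}
It follows that $\sup_t|e^{t\Delta}f|\leq C\M f$ and, as observed in \cite{DH-mult}, that
\begin{equation}\label{eq:diag}
\int e^{-\|\xi\|^2}|E(i\y,\xi)|^2\,dw(\xi)=c_k^2h_1(\y,\y)\leq Cv(\y)^{-1}.
\end{equation}

For a radial Schwartz function $g(\x)=\tilde g(\|\x\|)$, R\"osler's formula \cite{Roesler03} reads
\begin{equation}\label{eq:Roesler}
g(\x,\y)=\int\tilde g(A)\,d\mu_\x(\eta),\qquad A=\big(\|\x\|^2+\|\y\|^2-2\langle\y,\eta\rangle\big)^{1/2}.
\end{equation}
It implies $\|g(\cdot,\y)\|_1\leq\|g\|_1$, so convolution with $g$ is bounded on every $L^p(dw)$. Since $A^2=\|\x\|^2-\|\eta\|^2+\|\y-\eta\|^2$, the function $A$ is $1$-Lipschitz in $\y$, and $\big|A-\|\x\|\big|\leq\|\y\|$. If $\psi$ is smooth, radial, and supported in $B(0,1)$, comparison with $h_1$ in \eqref{eq:Roesler} therefore gives
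\begin{equation}\label{eq:lip}
\|\psi(\cdot,\y)-\psi(\cdot,\y')\|_1\leq C\min(1,\|\y-\y'\|),
\end{equation}
\begin{equation}\label{eq:nontang}
|f*\psi(\y)|\leq C\M f(\z)\quad\text{for }\|\y-\z\|\leq3.
\end{equation}

Finally, we record the Calder\'on--Zygmund theorem in the form needed here (cf.\ \cite{AS} and \cite[Section 4]{DH}).

\begin{lemma}\label{lem:CZ}
Let $X,Y$ be finite-dimensional normed spaces. Let $S$ be an integral operator whose kernel takes values in the linear maps $X\to Y$, and suppose that the integrals of $\|S(\x,\y)\|$ in each variable are bounded. Assume that $S:L^2(dw;X)\to L^2(dw;Y)$ has norm at most $B$ and that
\begin{equation}\label{eq:Horm}
\int_{d(\x,\y)>2\|\y-\y'\|}\|S(\x,\y)-S(\x,\y')\|\,dw(\x)\leq B\quad\text{for a.e. }(\y,\y').
\end{equation}
Then $S$ is of weak type $(1,1)$ with constant $CB$, where $C$ depends only on $N$, $R$, and $k$.
\end{lemma}

\begin{proof}
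Take the Calder\'on--Zygmund decomposition $f=g+\sum_Qb_Q$ at height $\lambda$ for the doubling measure $dw$. The $L^2$ bound handles $g$. Let $\Omega$ be the union of the sets $\{\x:d(\x,c_Q)\leq3\operatorname{diam}Q\}$, where $c_Q$ is the center of $Q$. Then $w(\Omega)\leq C\lambda^{-1}\|f\|_1$. As $b_Q$ has mean zero, we may subtract from $S(\x,\y)$ the mean of $S(\x,\y')$ over $\y'\in Q$. Thus \eqref{eq:Horm} gives $\int_{\Omega^c}\|Sb_Q\|\,dw\leq B\|b_Q\|_1$. Summing over $Q$ and using Chebyshev's inequality completes the proof.
\end{proof}

\section{\texorpdfstring{$L^2(dw)$}{L2} estimates}

Fix $0<\varepsilon\leq1$. We call $g$ a \emph{block} if it vanishes outside $B(0,1)$ and
$$\|g\|_2\leq1,\qquad \|g(\cdot+\h)-g\|_2\leq\|\h\|^\varepsilon\quad\text{for }\h\in Z.$$
For $Z=\{0\}$ the last requirement is void. The following proposition expresses the smoothing effect of translations.

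\begin{proposition}\label{prop:block}
There are $C,\delta>0$ such that for every block $g$ and all $\xi,\y,\y'\in\RN$,
\begin{gather}
|\F g(\xi)|\leq C(1+\|\xi\|)^{-\delta},\label{eq:b1}\\
\|g(\cdot,\y)\|_2\leq Cv(\y)^{-1/2},\label{eq:b2}\\
\|g(\cdot,\y)-g(\cdot,\y')\|_2\leq C\|\y-\y'\|^\delta v(\y)^{-1/2}\quad\text{if }\rho(\y)\geq2,\ \|\y-\y'\|\leq1.\label{eq:b3}
\end{gather}
\end{proposition}

\subsection{Mean square bounds for the Dunkl kernel}
The function
$$\mathcal E(\y,\xi)=\sum_{\sigma\in G}|E(i\sigma(\y),\xi)|^2$$
is $G$-invariant in each variable.

\begin{lemma}\label{lem:E}
There is $C>0$ such that for all $\y,\zeta\in\RN$,
\begin{gather}
\int_{B(\zeta,1)}\mathcal E(\y,\xi)\,dw(\xi)\leq C\frac{v(\zeta)}{v(\y)},\label{eq:E1}\\
\int_{B(\zeta,1)}\mathcal E(\y,\xi)\,dw(\xi)\leq \frac{C}{v(\y)}\quad\text{if }\rho(\y)\geq1.\label{eq:E2}
\end{gather}
\end{lemma}

The idea of differentiating $\mathcal E$ goes back to de Jeu \cite{deJeu}. Inequality \eqref{eq:E2} can also be deduced by scaling from the pointwise bound in \cite[Proposition 1.2]{CLWW}; see \cite{Langen} for related bounds. We give a short direct argument.

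\begin{proof}
Let $u_\sigma(\xi)=E(i\sigma(\y),\xi)$. Then $u_\sigma\circ\sigma_\alpha=u_{\sigma_\alpha\sigma}$, and $\overline{u_\sigma}\,T_\eta u_\sigma$ is purely imaginary. So \eqref{eq:T} gives, off the walls,
$$\partial_\eta\sum_{\sigma\in G}|u_\sigma(\xi)|^2=-\sum_{\alpha\in R_+}k(\alpha)\frac{\langle\alpha,\eta\rangle}{\langle\alpha,\xi\rangle}\sum_{\sigma\in G}|u_\sigma(\xi)-u_{\sigma_\alpha\sigma}(\xi)|^2.$$
Hence $\mathcal E(\y,\xi+\eta)\leq\mathcal E(\y,\xi)$ for $\xi$ in the open positive chamber and $\eta$ in its closure.

Let $\alpha_1,\dots,\alpha_n$ be the simple roots. Choose a basis $\omega_1,\dots,\omega_N$ of $\RN$ with $\langle\omega_j,\alpha_\ell\rangle=\delta_{j\ell}$ for $j\leq N$, $\ell\leq n$, and put $Q=\{\sum t_j\omega_j:0<t_j<1\}$. Given $\lambda=\sum m_j\omega_j$ with integer $m_j$ and $m_1,\dots,m_n\geq0$, set $\lambda'=\sum_{j\leq n}\min(m_j,1)\omega_j$. Then $\lambda-\lambda'$ lies in the closed positive chamber. For $\alpha\in R_+$, either $\langle\lambda,\alpha\rangle=\langle\lambda',\alpha\rangle=0$ or $\langle\lambda',\alpha\rangle\geq c$. In both cases
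$$\langle\lambda+\xi,\alpha\rangle\leq C(1+\langle\lambda,\alpha\rangle)\langle\lambda'+\xi,\alpha\rangle\quad\text{for }\xi\in Q.$$
Thus $w(\lambda+\xi)\leq Cv(\lambda)w(\lambda'+\xi)$. There are only finitely many $\lambda'$, so monotonicity and \eqref{eq:diag} yield
$$\int_{\lambda+Q}\mathcal E(\y,\xi)\,dw(\xi)\leq Cv(\lambda)\int_{\lambda'+Q}\mathcal E(\y,\xi)\,dw(\xi)\leq C\frac{v(\lambda)}{v(\y)}.$$
Up to a null set, $B(\zeta,1)$ is covered by a bounded number of sets $\sigma(\lambda+Q)$ with $v(\lambda)\sim v(\zeta)$. This proves \eqref{eq:E1}.

Now let $\rho(\y)\geq1$ and $U=\bigcup_{\sigma\in G}B(\sigma(\y),1/2)$. For $\x\in U$ we have $\rho(\x)\geq1/2$ and $w(\x)\sim v(\y)$. Let $\mathcal X$ be the set of all $f$ such that $\|f\|_2\leq1$ and $\F f$ vanishes outside $B(\zeta,1)$. These functions are smooth, and
$$\Lambda=\sup_{f\in\mathcal X}\sup_U|f|$$
is finite. Each operator $T_j-i\zeta_j$ maps $\mathcal X$ into itself, because its multiplier is $i(\xi_j-\zeta_j)$. Since $U$ is $G$-invariant, \eqref{eq:T} shows that $|(\partial_j-i\zeta_j)f|\leq C\Lambda$ on $U$ for $f\in\mathcal X$. Therefore $|f|=|e^{-i\langle\zeta,\cdot\rangle}f|$ is $C\Lambda$-Lipschitz on each ball $B(\sigma(\y),1/2)$. Choose $f\in\mathcal X$ with $\sup_U|f|\geq\Lambda/2$. Then $|f|\geq\Lambda/4$ on a subset of $U$ of Lebesgue measure at least $c$, whence $\Lambda^2v(\y)\leq C$. Finally, by the inversion formula and duality,
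$$\int_{B(\zeta,1)}|E(i\sigma(\y),\xi)|^2\,dw(\xi)=c_k^2\sup_{f\in\mathcal X}|f(\sigma(\y))|^2\leq c_k^2\Lambda^2,$$
and \eqref{eq:E2} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Put $g^\sharp(\zeta)=\sup_{B(\zeta,1)}|\F g|$ and $g^\circ(\x)=e^{\|\x\|^2}g(\x)$. Then $\F g=e^\Delta\F g^\circ$. By \eqref{eq:heat} and the Cauchy--Schwarz inequality,
$$v(\zeta)g^\sharp(\zeta)^2\leq C\int e^{-cd(\zeta,\eta)^2}|\F g^\circ(\eta)|^2\,dw(\eta).$$
We integrate with respect to the Lebesgue measure $d\zeta$. Since $\|\zeta_Z-\eta_Z\|\leq d(\zeta,\eta)$, we get
\begin{equation}\label{eq:sharp0}
\int g^\sharp(\zeta)^2v(\zeta)(1+\|\zeta_Z\|)^\varepsilon\,d\zeta\leq C\int|\F g^\circ(\eta)|^2(1+\|\eta_Z\|^\varepsilon)\,dw(\eta)\leq C.
\end{equation}
For $Z\neq\{0\}$ the last step uses the identity
$$\int|\F g^\circ(\eta)|^2\|\eta_Z\|^\varepsilon\,dw(\eta)=c\int_Z\|g^\circ(\cdot+\h)-g^\circ\|_2^2\,\frac{d\h}{\|\h\|^{\dim Z+\varepsilon}},$$
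which follows from \eqref{eq:E}, and the bound $\|g^\circ(\cdot+\h)-g^\circ\|_2\leq C\min(1,\|\h\|^\varepsilon)$. Let $\delta=\min(k_0,\varepsilon/2)$. By \eqref{eq:growth} and \eqref{eq:sharp0},
\begin{equation}\label{eq:sharp}
\int g^\sharp(\zeta)^2\big(v(\zeta)+(1+\|\zeta\|)^{2\delta}\big)\,d\zeta\leq C.
\end{equation}
As $|\F g(\xi)|\leq g^\sharp(\zeta)$ for $\zeta\in B(\xi,1)$, we obtain \eqref{eq:b1}. For the same reason, every measurable $u$ satisfies
\begin{equation}\label{eq:fubini}
\|u\,\F g\|_2^2\leq C\int g^\sharp(\zeta)^2\int_{B(\zeta,1)}|u|^2\,dw\,d\zeta.
\end{equation}
The choice $u=E(-i\y,\cdot)$, together with \eqref{eq:E1} and \eqref{eq:sharp}, gives \eqref{eq:b2}.

To get \eqref{eq:b3}, take $u=E(-i\y,\cdot)-E(-i\y',\cdot)$. A point $\z$ of the segment $[\y,\y']$ satisfies $\rho(\z)\geq1$ and $v(\z)\sim v(\y)$. By \eqref{eq:T},
$$\|\nabla_\z E(-i\z,\xi)\|\leq C(1+\|\xi\|)\,\mathcal E(\z,\xi)^{1/2}.$$
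Applying \eqref{eq:E2} either along the segment or at its endpoints, we obtain
$$\int_{B(\zeta,1)}|u|^2\,dw\leq \frac{C}{v(\y)}\min\big(1,\|\y-\y'\|(1+\|\zeta\|)\big)^2\leq \frac C{v(\y)}\|\y-\y'\|^{2\delta}(1+\|\zeta\|)^{2\delta}.$$
Now \eqref{eq:b3} follows from \eqref{eq:fubini} and \eqref{eq:sharp}.
\end{proof}

\subsection{Truncated kernels}
Assume that $K$ satisfies \eqref{S} and \eqref{D}. For $0<a\leq b<\infty$ write
$$K^{\{a,b\}}=K^{\{a\}}-K^{\{b\}}=\int_a^b\Phi^t\,\frac{dt}t,\qquad \Phi^t(\x)=K(\x)\,t\frac{d}{dt}\phi(\x/t).$$
The function $t^{\NN}\Phi^t(t\x)$ is the product of $t^\NN K(t\x)$ and a fixed smooth function supported in $1/2\leq\|\x\|\leq1$. Hence it is a bounded multiple of a block. By scaling, \eqref{eq:b2} becomes
\begin{equation}\label{eq:P2}
\|\Phi^t(\cdot,\y)\|_2\leq Cw(B(\y,t))^{-1/2}.
\end{equation}
From \eqref{eq:b2}, \eqref{eq:b3}, \eqref{eq:supp}, and the Cauchy--Schwarz inequality we also get
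\begin{gather}
\|\Phi^t(\cdot,\y)\|_1\leq C,\label{eq:P1}\\
\|\Phi^t(\cdot,\y)-\Phi^t(\cdot,\y')\|_1\leq C\Big(\frac{\|\y-\y'\|}t\Big)^\delta\quad\text{if }\rho(\y)\geq2t,\ \|\y-\y'\|\leq t.\label{eq:PH}
\end{gather}
The same bounds hold for the transposed kernels, since $\check K$ satisfies the same assumptions as $K$.

Convolution with $\Phi^t$ is thus bounded on $L^\infty$, and maps $L^1(dw)$ to $L^2(dw)$ with norm at most $Ct^{-\NN/2}$. By interpolation, $\|f*\Phi^t\|_{2p}\leq Ct^{-\NN/(2p)}\|f\|_p$. So, for $f\in L^p(dw)$ with $1\leq p<\infty$, and for almost every $\x$, the integrals
$$f*K^{\{a\}}(\x)=\int_a^\infty f*\Phi^t(\x)\,\frac{dt}t,\qquad a>0,$$
converge absolutely. We take this as the definition of the left side. For $p=2$ it agrees with the earlier one, because $K^{\{a,b\}}\to K^{\{a\}}$ in $L^2(dw)$ as $b\to\infty$.

Let $m_{a,b}=c_k\F K^{\{a,b\}}$. By \eqref{eq:b1} and \eqref{eq:E},
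\begin{equation}\label{eq:FP}
|\F\Phi^t(\xi)|\leq C(1+t\|\xi\|)^{-\delta},\qquad|\F\Phi^t(\xi)-\F\Phi^t(0)|\leq Ct\|\xi\|,
\end{equation}
and therefore
\begin{equation}\label{eq:m}
|m_{a,b}(\xi)|\leq C(a\|\xi\|)^{-\delta},\qquad|m_{a,b}(\xi)-m_{a,b}(0)|\leq Cb\|\xi\|.
\end{equation}
Condition \eqref{S} gives $\|K^{\{a,b\}}-K\chi_{\{a<\|\x\|<b\}}\|_1\leq C$. Hence
\begin{equation}\label{eq:Aequiv}
\text{\eqref{A} holds if and only if }\ \sup_{a<b}|m_{a,b}(0)|<\infty.
\end{equation}
The next proof follows the method of \cite{DR}.

\begin{proposition}\label{prop:L2}
Assume \eqref{S}, \eqref{D}, and \eqref{A}. There is $C>0$ such that for all $0<a_0<b<\infty$ we have $\|m_{a_0,b}\|_\infty\leq C$ and
$$\Big\|\sup_{a_0\leq a\leq b}|f*K^{\{a,b\}}|\Big\|_2\leq C\|f\|_2.$$
\end{proposition}

\begin{proof}
For the first claim, treat separately the parts of $[a_0,b]$ below and above $\|\xi\|^{-1}$, and use \eqref{eq:m} and \eqref{eq:Aequiv}. For the second, write
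$$m_{a,b}(\xi)=e^{-a^2\|\xi\|^2}\big(m_{a_0,b}(\xi)-m_{a_0,a}(0)\big)+n_a(\xi),$$
$$n_a(\xi)=\big(1-e^{-a^2\|\xi\|^2}\big)m_{a,b}(\xi)-e^{-a^2\|\xi\|^2}\big(m_{a_0,a}(\xi)-m_{a_0,a}(0)\big).$$
The first summand contributes at most $C\M(f*K^{\{a_0,b\}})+C\M f$. By \eqref{eq:FP}, \eqref{eq:m}, and the first claim,
$$|n_a(\xi)|+|a\partial_an_a(\xi)|\leq C\min\big(a\|\xi\|,(a\|\xi\|)^{-\delta}\big).$$
The functions $u_a=\F^{-1}(n_a\F f)$ satisfy
$$\sup_{a_0\leq a\leq b}|u_a|^2\leq|u_b|^2+\int_{a_0}^b\big(|u_a|^2+|a\partial_au_a|^2\big)\frac{da}a.$$
By Plancherel's theorem, the integral of the right side is at most $C\|f\|_2^2$.
\end{proof}

\section{\texorpdfstring{$L^p(dw)$}{Lp} estimates}

This section is devoted to the two theorems below.

\begin{theorem}\label{thm:main}
Let $K$ satisfy \eqref{S}. If $Z\neq\{0\}$, assume also \eqref{D}. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
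\item $K$ satisfies \eqref{A};
\item $K^*$ is of weak type $(1,1)$ and bounded on $L^p(dw)$ for all $1<p<\infty$;
\item for some $1\leq p<\infty$, the operators $f\mapsto f*K^{\{a\}}$ are of weak type $(p,p)$ uniformly in $a>0$.
\end{enumerate}
If these conditions and \eqref{L} hold, then for $f\in L^p(dw)$, $1\leq p<\infty$, the limit $\lim_{a\to0}f*K^{\{a\}}$ exists almost everywhere, and also in norm when $p>1$.
\end{theorem}

\begin{theorem}\label{thm:mult}
Let $Z=\{0\}$ and $m\in L^\infty$. Suppose that the distribution $\F^{-1}m$ coincides on $\RN\setminus\{0\}$ with $K\,dw$, where $K$ satisfies \eqref{S}. Then $\mathcal T_m$ is of weak type $(1,1)$ and bounded on $L^p(dw)$ for $1<p<\infty$. This applies to every compactly supported $m$ in the classical Besov space $B^{\NN/2}_{2,\infty}(\RN)$.
\end{theorem}

\begin{remark}\label{rem:sharp}
Condition \eqref{D} cannot be dropped for any $(R,k)$ with $Z\neq\{0\}$. Take $0\neq\h\in Z$ and $K(\x)=\|\x\|^{-\NN}\sin\langle\x,\h\rangle$. This odd kernel satisfies \eqref{S}, \eqref{A}, and \eqref{L}. By \eqref{eq:E},
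$$m_{1,b}(\h)=-i\int_{1<\|\x\|<b}\frac{\sin^2\langle\x,\h\rangle}{\|\x\|^{\NN}}\,dw(\x)+O(1),$$
which is unbounded as $b\to\infty$. Since $m_{1,b}$ is continuous, the truncations are not uniformly bounded on $L^2(dw)$.
\end{remark}

\subsection{The part near the walls}
Let $W$ be the positive operator with the kernel
$$W(\x,\y)=\int_0^\infty|\Phi^t(\x,\y)|\,\chi_{\{\min(\rho(\x),\rho(\y))\leq2t\}}\,\frac{dt}t.$$

\begin{proposition}\label{prop:W}
Under \eqref{S} and \eqref{D}, the operator $W$ is of weak type $(1,1)$ and bounded on $L^p(dw)$ for $1<p<\infty$.
\end{proposition}

The proof is a continuous version of the usual estimates for sparse forms (see, for example, \cite{CCDO}).

\begin{proof}
We may assume that $R\neq\emptyset$. Let $f,u\geq0$. By \eqref{eq:supp}, the integrand defining $W(\x,\y)$ vanishes unless $d(\x,\y)\leq t$ and $\rho(\y)\leq3t$. So \eqref{eq:P2} gives
\begin{equation}\label{eq:W1}
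\int Wf\cdot u\,dw\leq C\int_0^\infty\int_{\rho(\y)\leq3t}f(\y)\,\mathcal A_t(u^2)(\y)^{1/2}\,dw(\y)\frac{dt}t.
\end{equation}
On $B(\y,t)$ the density of $dw$ is at most $Ct^{-N}w(B(\y,t))$. The part of this ball where $\rho<c_0t$ has Lebesgue measure at most $Cc_0t^N$. Hence, for a small fixed $c_0>0$,
$$1\leq\frac2{w(B(\y,t))}\int_{B(\y,t)}\chi_{\{\rho(\z)\geq c_0t\}}\,dw(\z).$$
We insert this into \eqref{eq:W1}. The points $\z$ which occur satisfy $c_0t\leq\rho(\z)\leq4t$ and $\mathcal A_t(u^2)(\y)\leq C\mathcal A_{2t}(u^2)(\z)$. Integrating first in $\y$, we obtain
\begin{equation}\label{eq:W2}
\int Wf\cdot u\,dw\leq C\int\int_{\rho(\z)/4}^{\rho(\z)/c_0}\mathcal A_tf(\z)\,\mathcal A_{2t}(u^2)(\z)^{1/2}\,\frac{dt}t\,dw(\z).
\end{equation}
The right side is at most $C\int\M f\cdot\M(u^2)^{1/2}dw$, which for $1<p<2$ is bounded by $C\|f\|_p\|u\|_{p'}$. The transpose of $W$ is the operator of the same form built from $\check K$. This settles the case $p>2$, and $p=2$ follows by interpolation.

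For the weak type, it suffices to estimate the measure of a set $F\subseteq\{Wf>\lambda,\ \M f\leq\lambda\}$ with $w(F)<\infty$. Take $u=\chi_F$. If $\mathcal A_{2t}(u^2)(\z)\neq0$, then $d(\x,\z)\leq2t$ for some $\x\in F$, and so $\mathcal A_tf(\z)\leq C\mathcal A_{3t}f(\x)\leq C\lambda$. The weak type of $\M$ implies $\int\min(\M f,\lambda)^{3/2}dw\leq C\lambda^{1/2}\|f\|_1$. Thus \eqref{eq:W2} yields
$$\lambda w(F)\leq C\|\min(\M f,\lambda)\|_{3/2}\,\|(\M\chi_F)^{1/2}\|_3\leq C\lambda^{1/3}\|f\|_1^{2/3}w(F)^{1/3},$$
that is, $w(F)\leq C\lambda^{-1}\|f\|_1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:mult}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Fix $0<a_1<\dots<a_n<b$, and consider the $\ell^\infty_n$-valued operator $Sf=(f*K^{\{a_j,b\}})_{j\leq n}$. It is enough to prove weak type $(1,1)$ and $L^p$ bounds for $S$ which do not depend on these parameters. Indeed, we can then let $b\to\infty$ and let the set of the $a_j$ increase to all positive rationals.

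Let $S_1$ and $S_2$ be the operators with the kernels
$$\Big(\int_{a_j}^b\Phi^t(\x,\y)\chi_{\{\rho(\y)>2t\}}\frac{dt}t\Big)_{j\leq n}\quad\text{and}\quad\Big(\int_{a_j}^b\Phi^t(\x,\y)\chi_{\{\rho(\x)>2t\}}\frac{dt}t\Big)_{j\leq n}.$$
Then, pointwise,
\begin{equation}\label{eq:SW}
\|Sf-S_1f\|_{\ell^\infty_n}+\|Sf-S_2f\|_{\ell^\infty_n}\leq2W|f|.
\end{equation}
By Propositions~\ref{prop:L2} and~\ref{prop:W}, both $S_1$ and $S_2$ are uniformly bounded on $L^2$.

We check \eqref{eq:Horm} for $S_1$. Let $r=\|\y-\y'\|$. If $d(\x,\y)>2r$, then by \eqref{eq:supp} only $t\geq r$ contribute to $S_1(\x,\y)$ and $S_1(\x,\y')$. So the integral in \eqref{eq:Horm} is at most
\begin{multline*}
\int_r^\infty\|\Phi^t(\cdot,\y)-\Phi^t(\cdot,\y')\|_1\,\chi_{\{\rho(\y)>2t\}}\frac{dt}t\\
+\int_r^\infty\|\Phi^t(\cdot,\y')\|_1\,\big|\chi_{\{\rho(\y)>2t\}}-\chi_{\{\rho(\y')>2t\}}\big|\frac{dt}t.
\end{multline*}
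The first term is bounded by \eqref{eq:PH}. The second is bounded by \eqref{eq:P1}, because its integrand vanishes outside an interval of length $r/2$. By Lemma~\ref{lem:CZ} and the Marcinkiewicz theorem, $S_1$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\leq2$.

The transpose of $S_2$ acts on $\ell^1_n$-valued functions. Its kernel is the kernel of $S_1$ built from $\check K$, and its operator norm is again the $\ell^\infty_n$ norm. So the same argument applies to it, and by duality $S_2$ is bounded on $L^p$ for $2\leq p<\infty$. Now (ii) follows from \eqref{eq:SW} and Proposition~\ref{prop:W}.

Clearly (ii) implies (iii). Assume (iii). By dilation, the convolutions with $(K^{\{a,b\}})_s$ are of weak type $(p,p)$ uniformly in $a$, $b$, and $s$. For a fixed Schwartz function $f\neq0$ we have $f*(K^{\{a,b\}})_s\to m_{a,b}(0)f$ pointwise as $s\to0$. Fatou's lemma gives $|m_{a,b}(0)|\leq C$, and (i) follows from \eqref{eq:Aequiv}.

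Finally, assume \eqref{A} and \eqref{L}. By \eqref{eq:m}, $m_{a,1}(\xi)-m_{a,1}(0)$ converges as $a\to0$. Writing $\phi(\x)=\tilde\phi(\|\x\|)$, we have
$$1-\phi(\x/a)=-\int_{1/2}^1\tilde\phi'(s)\chi_{\{\|\x\|>sa\}}\,ds.$$
So \eqref{L} shows that $m_{a,1}(0)$ converges too. Thus $m_{a,1}$ converges pointwise and boundedly, and $f*K^{\{a\}}$ converges uniformly for Schwartz functions $f$. The general case follows from (ii) by density and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The distribution $\F^{-1}m$ is the functional $u\mapsto\int m\,\F^{-1}u\,dw$. Testing it on $\phi(\cdot/b)-\phi(\cdot/a)$ gives $|m_{a,b}(0)|\leq2\|m\|_\infty\|\F^{-1}\phi\|_1$, so \eqref{A} holds. Choose $a_n\to0$ such that $m_{a_n,1}(0)$ converges. As above, $\F K^{\{a_n\}}$ converges boundedly, almost everywhere, to a function $\tilde m$, and hence $|\mathcal T_{\tilde m}f|\leq c_k^{-1}K^*f$. The distribution $\F^{-1}(m-\tilde m)$ is supported at the origin. The derivatives of $E(-i\xi,\cdot)$ at the origin are polynomials in $\xi$, so $m-\tilde m$ is a bounded polynomial, that is, a constant. The first claim now follows from Theorem~\ref{thm:main}.

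Let $m\in B^{\NN/2}_{2,\infty}(\RN)$ have compact support. It is bounded because $\NN>N$. The difference quotient in \eqref{eq:T} equals $\int_0^1\partial_\alpha f(\x-s\langle\x,\alpha\rangle\alpha)\,ds$, and $\int_0^1|1-2s|^{-1/2}ds<\infty$. By Minkowski's inequality, $T_j$ maps the unweighted Sobolev space $W^{n+1,2}$ into $W^{n,2}$ for each $n\geq0$ (cf.\ \cite[Lemma 2.2]{CLWW}). Fix an integer $n>\NN/2$. For $r\geq1$ we can write $m=m_0+m_1$, with both terms supported in a fixed ball centered at the origin and
$$\|m_0\|_{L^2(d\xi)}\leq Cr^{-\NN/2},\qquad\|m_1\|_{W^{n,2}}\leq Cr^{n-\NN/2}.$$
The weight is bounded on this ball, so Plancherel's theorem gives
$$\|\chi_{\{\|\x\|>r\}}\F^{-1}m\|_2\leq\|m_0\|_2+Cr^{-n}\sum_j\|T_j^nm_1\|_2\leq Cr^{-\NN/2}.$$
This is \eqref{S} for $r\geq1$. For $r<1$ it holds because $\F^{-1}m\in L^2(dw)$.
\end{proof}

\section{Radial multipliers}

Recall that $\varphi(\xi)=\phi(\xi/2)-\phi(\xi)$. This function is supported in $1/2\leq\|\xi\|\leq2$, and $\sum_{\ell\in\mathbb Z}\varphi(2^{-\ell}\xi)=1$ for $\xi\neq0$. We now prove the following characterization.

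\begin{theorem}\label{thm:radial}
Let $Z=\{0\}$ and $1<p<2-\frac1{\kappa+1}$. Let $X$ be $L^p(dw)$ or $L^{p,\infty}(dw)$. Then for every bounded radial function $m$,
\begin{equation}\label{eq:char}
\|\mathcal T_m\|_{L^p(dw)\to X}\sim\sup_{\ell\in\mathbb Z}\big\|\F^{-1}\big(\varphi\,m(2^\ell\,\cdot)\big)\big\|_X.
\end{equation}
In particular, $\mathcal T_m:L^p(dw)\to X$ is bounded as soon as it is bounded on radial functions.
\end{theorem}

For example, the Bochner--Riesz multiplier $(1-\|\xi\|^2)_+^\lambda$ of the critical order $\lambda=\NN(1/p-1/2)-1/2$ has a kernel of size $O((1+\|\x\|)^{-\NN/p})$. It is therefore of weak type $(p,p)$ in the above range. Theorem~\ref{thm:mult} gives the same for $p=1$.

\subsection{A smoothing estimate for spherical means}
Let
$$\J(s)=\Gamma(\NN/2)(2/s)^{\NN/2-1}J_{\NN/2-1}(s)$$
be the normalized Bessel function. It satisfies
\begin{equation}\label{eq:bessel}
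|\J^{(\nu)}(s)|\leq C_\nu(1+s)^{-(\NN-1)/2},\qquad s\geq0,\ \nu=0,1,\dots
\end{equation}
The weighted mean of $E(-i\xi,\cdot)$ over the sphere of radius $r$ equals $\J(r\|\xi\|)$. Thus, on radial functions, $\F$ is the Hankel transform with the kernel $\J$ and the measure $c\,s^{\NN-1}ds$, and $\Delta$ acts as $\partial_s^2+(\NN-1)s^{-1}\partial_s$.

As in \cite{HNS}, we build radial kernels from mollified spheres. Fix an integer $n\geq(\NN+1)/2$ and a smooth real radial function $\psi^0$, supported in $B(0,1)$, such that $\F\psi^0$ has no zeros in $B(0,2)$. Put
$$\psi=\Delta^n\psi^0,\qquad F^r=\F^{-1}\big(\J(r\|\cdot\|)\F\psi\big)\quad\text{for } r>0.$$
The radial function $F^r$ is the weighted mean of $\psi(\cdot,\z)$ over $\|\z\|=r$. Hence $\|F^r\|_1\leq\|\psi\|_1$, and $F^r$ is supported in the shell $\big|\|\x\|-r\big|\leq1$.

\begin{proposition}\label{prop:sphere}
There is $C>0$ such that for all $r>0$ and $\y\in\RN$,
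$$\|F^r(\cdot,\y)\|_1\leq C\big(1+\min(r,\|\y\|)\big)^{-\kappa}.$$
\end{proposition}

\begin{proof}
The left side is at most $\|\psi\|_1$, so we may assume that $r\geq8$. Let $u(\x)=(\|\x\|^2-r^2)/(2r)$. By a \emph{bump} we mean a function $a\in C^\infty(\mathbb R)$, supported in $[-2,2]$, each of whose derivatives is bounded independently of $r$. On functions of $u$ we have $\Delta=(1+2u/r)\partial_u^2+(\NN/r)\partial_u$. Therefore
\begin{equation}\label{eq:Delta}
\Delta(a^{(\nu)}\circ u)=\tilde a^{(\nu+1)}\circ u,\qquad\tilde a(u)=\Big(1+\frac{2u}r\Big)a'(u)+\frac{\NN-2-2\nu}r\,a(u),
\end{equation}
and $\tilde a$ is a bump if $a$ is. The function $F^r$ is obtained by applying $\Delta^n$ to
$$c\int_0^\infty\J(s\|\x\|)\J(sr)\F\psi^0(s)\,s^{\NN-1}ds.$$
This function of $\x$ is supported in the same shell. By \eqref{eq:bessel}, it is $O(r^{1-\NN})$, and so is each of its derivatives in $\|\x\|$. Iterating \eqref{eq:Delta}, we find a bump $a$ with
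\begin{equation}\label{eq:Fr}
F^r=r^{1-\NN}a^{(n)}\circ u.
\end{equation}

Write $[a](\x,\y)$ for the translation $(a\circ u)(\x,\y)$. We claim that every bump $a$ satisfies
\begin{equation}\label{eq:bumpL2}
\big\|[a^{(n-1)}](\cdot,\y)\big\|_2^2\leq Cr^{\NN-1}v(\y)^{-1}.
\end{equation}
Indeed, with $s=(r^2+2ru)^{1/2}\sim r$,
$$\F(a^{(n-1)}\circ u)(\xi)=cr\int a^{(n-1)}(u)\,\J(s\|\xi\|)\,s^{\NN-2}\,du.$$
We integrate by parts $n-1$ times. Since $\partial_u=(r/s)\partial_s$ and $n-1\geq(\NN-1)/2$, the bound \eqref{eq:bessel} shows that the modulus of this expression is at most
$$Cr^{\NN-1}(\|\xi\|+1/r)^{n-1}(1+r\|\xi\|)^{-(\NN-1)/2}\leq Cr^{(\NN-1)/2}(1+\|\xi\|)^n.$$
By \eqref{eq:Delta}, the class of functions $a^{(n-1)}\circ u$ is stable under $\Delta$. So the factor $(1+\|\xi\|)^n$ may be replaced by $(1+\|\xi\|)^{-M}$ for any $M$. Now \eqref{eq:bumpL2} follows from Plancherel's theorem and \eqref{eq:E1}.

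Next, for $a\in C_c^\infty(\mathbb R)$ we have
\begin{equation}\label{eq:ident}
u(\x-\y)\,[a'](\x,\y)=[ua'](\x,\y)+\sum_{\alpha\in R_+}k(\alpha)\big([a](\x,\y)-[a](\x,\sigma_\alpha(\y))\big),
\end{equation}
where $ua'$ denotes the function $u\mapsto ua'(u)$. An identity of this kind for the heat kernel appears in \cite{DH-atoms}. By \eqref{eq:Roesler} and Fourier inversion on $\mathbb R$, it suffices to verify \eqref{eq:ident} for $a(u)=e^{-i\lambda u}$, with $[a]$ defined by the integral in \eqref{eq:Roesler}. In this case $a'=-i\lambda a$, $ua'=\lambda\partial_\lambda a$, and
$$[a](\x,\y)=e^{-i\lambda(\|\x\|^2+\|\y\|^2-r^2)/(2r)}\,e(\y),\qquad e(\y)=E(i\lambda\x/r,\y).$$
Formula \eqref{eq:T}, taken at the point $\y$ in the direction $\y$, gives
$$\lambda\partial_\lambda e(\y)=\langle\y,\nabla e(\y)\rangle=\frac{i\lambda\langle\x,\y\rangle}re(\y)-\sum_{\alpha\in R_+}k(\alpha)\big(e(\y)-e(\sigma_\alpha(\y))\big),$$
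which proves \eqref{eq:ident}.

We apply \eqref{eq:ident} to $a^{(n-1)}$, with $a$ from \eqref{eq:Fr}. Since $a^{(n)}=(a')^{(n-1)}$ and $ua^{(n)}=(ua'-(n-1)a)^{(n-1)}$, inequality \eqref{eq:bumpL2} yields
\begin{equation}\label{eq:weighted}
\int\big(1+u(\x-\y)^2\big)|F^r(\x,\y)|^2\,dw(\x)\leq Cr^{1-\NN}v(\y)^{-1}.
\end{equation}
The function $F^r(\cdot,\y)$ is supported in the set $\{\x:d(\x,\y)\leq2r\}$, on which $w(\x)\leq Cr^{-N}w(B(\y,r))$. Moreover, $|u(\z)|\geq\frac12\big|\|\z\|-r\big|$. Considering separately $\|\x-\y\|\leq2r$ and $\|\x-\y\|>2r$, we get
$$\int_{d(\x,\y)\leq2r}\frac{dw(\x)}{1+u(\x-\y)^2}\leq C\frac{w(B(\y,r))}{r^N}\big(r^{N-1}+r^{N-2}\big)\leq C\frac{w(B(\y,r))}r.$$
By \eqref{eq:weighted} and the Cauchy--Schwarz inequality, $\|F^r(\cdot,\y)\|_1^2\leq Cr^{-\NN}w(B(\y,r))/v(\y)$. It remains to use \eqref{eq:kappa}.
\end{proof}

By \eqref{eq:bessel}, $\|f*F^r\|_2\leq C(1+r)^{-(\NN-1)/2}\|f\|_2$. Let $s\geq0$ and $1\leq q\leq2$. Interpolation with Proposition~\ref{prop:sphere} shows that, for $f$ supported in $\{\|\y\|\geq s\}$,
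\begin{equation}\label{eq:Lq}
\|f*F^r\|_q\leq C(1+r)^{-(\NN-1)/q'}\big(1+\min(r,s)\big)^{-\kappa(2/q-1)}\|f\|_q.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:radial}}

\begin{proof}
The norm on the left of \eqref{eq:char} does not change when $m$ is dilated. Testing on the radial function $\F^{-1}\varphi$ therefore gives the lower bound. For the upper bound, assume that the right side equals $1$. Put
$$\gamma(q)=\kappa(2/q-1)-1/q'.$$
Our hypothesis on $p$ means that $\gamma(p)>0$. Since $2\kappa\leq\NN-1$, it also implies $\NN/p'<(\NN-1)/2$.

Define radial functions $H^\ell$ by $c_k\F H^\ell=(c_k\F\psi)^{-3}\varphi\,m(2^\ell\,\cdot)$. They are convolutions of the kernels in \eqref{eq:char} with a fixed radial Schwartz function, so $\|H^\ell\|_X\leq C$. For $j\geq0$ let
$$H^{\ell,j}=H^\ell\chi_{\{2^j\leq1+\|\x\|<2^{j+1}\}},\qquad P_\ell f=f*\psi_{2^{-\ell}},\qquad U_{\ell,j}f=f*(H^{\ell,j}*\psi)_{2^{-\ell}}.$$
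Identifying radial functions with their profiles, we have
\begin{equation}\label{eq:polar}
H^{\ell,j}*\psi=c\int_0^\infty H^{\ell,j}(r)F^r\,r^{\NN-1}dr,\qquad\|H^{\ell,j}\|_1\leq C2^{j\NN/p'}.
\end{equation}
In particular,
\begin{equation}\label{eq:U2}
\|U_{\ell,j}\|_{2\to2}\leq C2^{j\NN/p'-j(\NN-1)/2},
\end{equation}
which is summable in $j$. Hence $\mathcal T_m=\sum_\ell\sum_jP_\ell U_{\ell,j}P_\ell$ strongly on $L^2(dw)$. By Fatou's lemma, it suffices to estimate the sums over $|\ell|\leq\ell_0$ and $j\leq j_0$, uniformly in $\ell_0$ and $j_0$. This restriction is understood below.

We split the operator into a local part and a part of Hardy type, in the spirit of \cite{GS}. Let $\chi_{\ell,j}$ be the characteristic function of $\{\|\y\|\geq2^{j-\ell}\}$, and let
$$D_{\ell,0}=\{\|\y\|<2^{-\ell}\},\qquad D_{\ell,\nu}=\{2^{\nu-1-\ell}\leq\|\y\|<2^{\nu-\ell}\}\quad\text{for }\nu\geq1.$$
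Since $1=\chi_{\ell,j}+\sum_{\nu\leq j}\chi_{D_{\ell,\nu}}$, our operator equals $\sum_{j\geq0}\mathcal L_j+\sum_{\nu\geq0}\mathcal H_\nu$, where
$$\mathcal L_j=\sum_\ell P_\ell U_{\ell,j}\chi_{\ell,j}P_\ell,\qquad\mathcal H_\nu=\sum_\ell P_\ell V_{\ell,\nu}\chi_{D_{\ell,\nu}}P_\ell,\qquad V_{\ell,\nu}=\sum_{j\geq\nu}U_{\ell,j}.$$

We estimate $\mathcal L_j$ first. Put $B_j=2^{j\NN/p'-j\kappa}$. By \eqref{eq:Lq} and \eqref{eq:polar}, $\|U_{\ell,j}\chi_{\ell,j}\|_{1\to1}\leq CB_j$. Since $\sum_\ell|\F\psi(2^{-\ell}\xi)|^2\leq C$, we have
\begin{equation}\label{eq:LP}
\sum_\ell\|P_\ell f\|_2^2\leq C\|f\|_2^2,\qquad\Big\|\sum_\ell P_\ell g^\ell\Big\|_2^2\leq C\sum_\ell\|g^\ell\|_2^2.
\end{equation}
So $\mathcal L_j$ also satisfies the bound \eqref{eq:U2}, and in particular $\|\mathcal L_j\|_{2\to2}\leq CB_j$. The kernel of the $\ell$th term of $\mathcal L_j$ is
$$P_\ell U_{\ell,j}\big(\chi_{\ell,j}\,\psi_{2^{-\ell}}(\cdot,\y)\big)(\x).$$
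By \eqref{eq:supp} it vanishes for $d(\x,\y)>2^{j+2-\ell}$. In view of \eqref{eq:lip}, the integral in \eqref{eq:Horm} for $\mathcal L_j$ is therefore at most
$$CB_j\sum_{\ell:\ 2^\ell\|\y-\y'\|\leq2^{j+2}}\min\big(1,2^\ell\|\y-\y'\|\big)\leq C(1+j)B_j.$$
By Lemma~\ref{lem:CZ}, $\mathcal L_j$ is of weak type $(1,1)$ with constant $C(1+j)B_j$. Interpolation with the bound \eqref{eq:U2} gives
\begin{equation}\label{eq:Lj}
\|\mathcal L_j\|_{p\to p}\leq C(1+j)2^{j\NN/p'}2^{-j\kappa(2/p-1)}2^{-j(\NN-1)/p'}=C(1+j)2^{-j\gamma(p)}.
\end{equation}

We turn to $\mathcal H_\nu$. Let $D'_{\ell,\nu}=D_{\ell,\max(\nu,1)}$. We claim that
\begin{equation}\label{eq:V}
\|V_{\ell,\nu}(\chi_{D_{\ell,\nu}}P_\ell f)\|_X\leq C2^{-\nu\gamma(p)/2}\|\chi_{D'_{\ell,\nu}}\M f\|_p.
\end{equation}
By scaling we may take $\ell=0$. Put $g=\chi_{D_{0,\nu}}P_0f$ and $\beta=\|\chi_{D'_{0,\nu}}\M f\|_p$. For $\y\in D_{0,\nu}$ we have $w(B(\y,3)\cap D'_{0,\nu})\geq c$. Hence \eqref{eq:nontang} gives $\|g\|_\infty\leq C\beta$, and also $\|g\|_p\leq C\beta$. By H\"older's inequality,
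\begin{equation}\label{eq:gq}
\|g\|_q\leq C2^{\nu\NN|1/q-1/p|}\beta\quad\text{for }1\leq q\leq2.
\end{equation}
We keep $g$ fixed and consider the linear map, acting on radial functions $H$,
$$\Theta H=c\int_{2^\nu\leq1+r<2^{j_0+1}}H(r)\,(g*F^r)\,r^{\NN-1}dr.$$
By \eqref{eq:polar}, $V_{0,\nu}g=\Theta H^0$. Divide the range of $r$ into intervals $I$ of length $2^\nu$. By \eqref{eq:Roesler}, $g*F^r$ is supported where $\big|\|\x\|-r\big|\leq2^\nu+1$. So the supports of the integrals over the intervals $I$ have bounded overlap. From \eqref{eq:Lq} and H\"older's inequality on each $I$ we get
\begin{align*}
\|\Theta H\|_q&\leq C2^{-\nu\kappa(2/q-1)}\|g\|_q\Big(\sum_I\Big(\int_I|H(r)|\,r^{(\NN-1)/q}\,dr\Big)^q\Big)^{1/q}\\
&\leq C2^{-\nu\gamma(q)}\|g\|_q\|H\|_q.
\end{align*}
By \eqref{eq:gq}, this is at most $C2^{-\nu\gamma(p)/2}\beta\|H\|_q$ for all $q$ in a neighborhood of $p$. Real interpolation gives the same bound for $\Theta$ on $L^{p,\infty}(dw)$, and \eqref{eq:V} follows.

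The map $(g^\ell)\mapsto\sum_\ell P_\ell g^\ell$ is bounded from $L^q(\RN\times\mathbb Z)$ to $L^q(dw)$ for $q=1$, and for $q=2$ by \eqref{eq:LP}. Here $\RN\times\mathbb Z$ carries the product of $dw$ and the counting measure. By interpolation, for both choices of $X$,
$$\Big\|\sum_\ell P_\ell g^\ell\Big\|_X\leq C\Big(\sum_\ell\|g^\ell\|_X^p\Big)^{1/p}.$$
For fixed $\nu$ the sets $D'_{\ell,\nu}$ are pairwise disjoint. Hence \eqref{eq:V} gives
\begin{equation}\label{eq:Hnu}
\|\mathcal H_\nu f\|_X\leq C2^{-\nu\gamma(p)/2}\|\M f\|_p\leq C2^{-\nu\gamma(p)/2}\|f\|_p.
\end{equation}
The space $X$ is normable and contains $L^p(dw)$ continuously. Summing \eqref{eq:Lj} over $j$ and \eqref{eq:Hnu} over $\nu$ completes the proof.
\end{proof}

\end{document}
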